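# Bad reduction of genus 2 curves with Jacobian E²: a proof by one inseparable isogeny

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a genus 2 curve whose Jacobian is the square of an elliptic curve with complex multiplication by the maximal order of discriminant $-d$. Lorenzo García, Ritzenthaler and Rodríguez Villegas proved that every prime $p$ of bad stable reduction of $C$ is non-split and satisfies $p\le d/4$. We give a half-page proof: bad reduction produces an inseparable isogeny of degree at most $d/4$. The degree of the same isogeny determines the exponent of $p$ in the discriminant of $C$, without the Gross–Keating formula. The bound extends to every genus and every order.

## 1. Introduction

Let $K$ be an imaginary quadratic field of discriminant $-d$, with ring of integers $\mathcal O=\mathbb Z[\omega]$ and Hilbert class field $H$. Let $E/H$ be an elliptic curve with $\operatorname{End}E=\mathcal O$. Let $C/H$ be a smooth curve of genus 2 with polarized Jacobian $(E^2,\lambda)$. Here $\lambda=\lambda_0P$, where $\lambda_0$ is the product polarization and $P\in M_2(\mathcal O)$ is hermitian. Call a prime $\mathfrak p$ of $H$ *bad* if the stable reduction of $C$ at $\mathfrak p$ is singular.

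The main theorem of [LRV] (Theorem 4.7 there) is the following.

**Theorem 1.** *If a prime above $p$ is bad, then $p\le d/4$ and $p$ is inert or ramified in $K$.*

Equality occurs for $d=8$, $p=2$.

### Previous work

The proof in [LRV] is the only one I know. It uses:

- Kani's refined Humbert invariant, with congruences obtained from intersection theory on the surface;
- Kani's formulas for the determinant of the associated rank 3 lattice;
- an argument of Kudla and Rapoport [KR] showing that a rank 4 Gram matrix degenerates modulo $p$, which gives $p<4d$;
- a congruence modulo 16 for the determinant of that matrix, verified by computer, which improves $4d$ to $d/4$.

The same paper expresses the exponent of $p$ in the discriminant of $C$ as an intersection number, using integral Siegel modular forms (Theorem 6.5). It evaluates that number with the local theory of [KR] and the Gross–Keating formula [GK] (Theorem 5.6).

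### What is new

At a bad prime the Jacobian reduces to a polarized product $E_1\times E_2$, on which $\omega$ acts by a $2\times2$ matrix. We work with its off-diagonal entry
$$\beta:E_1\longrightarrow E_2 .$$

1. **The bound (§2).** We prove Theorem 1 by showing that $p\mid\deg\beta$ and $0<\deg\beta\le d/4$. The proof uses none of the four ingredients above and treats all primes alike. It does not depend on the later sections.
2. **The exponents (§3).** The normalized discriminant of $C$ has valuation $6(v_p(\deg\beta)+1)$ at $\mathfrak p$ if $p$ is inert, and $12\,v_p(\deg\beta)$ if $p$ is ramified. This includes $p=2$. We recover Theorems 5.6 and 6.5 of [LRV], with each local multiplicity given in closed form instead of by Gross–Keating invariants.
3. **Generalization (§4).** The bound $p\le d/4$ holds in every genus, for non-maximal orders, and for Jacobians merely isogenous to a power of $E$. Extensions of these three kinds are proposed in the introduction of [LRV].

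Writing a CM action as a matrix on $E_1\times E_2$ is the method of Goren and Lauter [GL] for primitive quartic CM fields. The action on the tangent space is used in related problems in [GZ] and [KLL].

## 2. Proof of Theorem 1

We work over $k=\overline{\mathbb F}_p$ and use two classical facts.

* **Reduction of $E$** [La, Ch. 13]. The curve $E$ has potentially good reduction $\bar E$, and $\mathcal O\subset R:=\operatorname{End}\bar E$. The algebra $R\otimes\mathbb Q$ is $K$ if $p$ splits, and a quaternion division algebra otherwise. In both cases an element of $R$ commuting with $\omega$ lies in $K$. Being integral, it lies in $\mathcal O$.
* **Reduction of $C$** [BLR, Ch. 9]. Since the Jacobian has potentially good reduction, a singular stable reduction consists of two elliptic curves $E_1,E_2$ meeting at one point. Then $(\bar E^2,\bar\lambda)\cong E_1\times E_2$ with the product polarization.

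Put $t=\omega+\bar\omega$ and $N=\omega\bar\omega$, so that $d=4N-t^2$. Let $\omega$ act diagonally on $E^2$. Write its reduction on $E_1\times E_2$ as
$$\omega=\begin{pmatrix}a&\gamma\\ \beta&c\end{pmatrix},\qquad \beta\in\operatorname{Hom}(E_1,E_2).$$
We set $\deg 0=0$.

**Step 1: $\deg\beta\le d/4$.** The Rosati involution of $\lambda$ is $M^\dagger=P^{-1}\bar M^{T}P$, so $\omega^\dagger=\bar\omega$. Thus $\omega+\omega^\dagger=t$ and $\omega^\dagger\omega=N$, and these identities persist under reduction. On $E_1\times E_2$ the Rosati involution transposes a matrix and replaces each entry by its dual. Comparing entries gives
$$a+\hat a=t,\qquad \gamma=-\hat\beta,\qquad \deg a+\deg\beta=N .$$
Hence $\deg(2a-t)=(2\hat a-t)(2a-t)=4\deg a-t^2$, and
$$d=\deg(2a-t)+4\deg\beta\ \ge\ 4\deg\beta. \tag{1}$$

**Step 2: $p\mid\deg\beta$.** The tangent space of $\bar E$ is a line, so $\omega$ acts on the tangent space of $\bar E^2$ as a scalar. A scalar is diagonal in every basis, so $\beta$ has zero differential. Therefore $\beta$ is zero or inseparable, and $p\mid\deg\beta$.

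**Step 3: $\beta\ne0$.** Let $e$ be the projector of $E_1\times E_2$ onto $E_1$. Then $e^2=e=e^\dagger$, and
$$\omega e-e\omega=\begin{pmatrix}0&\hat\beta\\ \beta&0\end{pmatrix}. \tag{2}$$
Suppose $\beta=0$, and view $e$ as a matrix in $\operatorname{End}(\bar E^2)=M_2(R)$. By (2) its entries commute with $\omega$, so $e\in M_2(\mathcal O)=\operatorname{End}(E^2)$. This symmetric idempotent splits $(E^2,\lambda)$ as a polarized product. That is impossible, because the theta divisor $C$ is irreducible.

The three steps give $p\le\deg\beta\le d/4$. Finally, $\omega$ does not commute with $e$, so $R$ is not commutative and $p$ does not split. ∎

## 3. The exponents

Fix a prime $\mathfrak p$ of $H$ above a non-split prime $p$. Let $\mathfrak q$ be the prime of $\mathcal O$ above $p$, and let $q$ be its norm. Thus $q=p^2$ if $p$ is inert, and $q=p$ if $p$ is ramified.

Let $V$ be the ring of integers of the completed maximal unramified extension of $H_{\mathfrak p}$, with normalized valuation $v$. Since $H/K$ is unramified, $V$ has a uniformizer $\pi\in\mathcal O$. Put $V_n=V/\pi^n$. After a twist, $E$ has a smooth model $\mathcal E$ over $V$ [Ru, Cor. 5.22]. We let $\mathcal O$ act on its tangent space through $\mathcal O\subset V$. By Deuring, $\bar E$ is supersingular and $R$ is a maximal order in the quaternion algebra ramified at $p$ and $\infty$.

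We use the following definitions from [LRV].

* The *normalized valuation of the discriminant* is given in terms of the Igusa invariants of $C$ by
$$\nu_{\mathfrak p}(C)=v(J_{10})-10\min_{1\le i\le5}\frac{v(J_{2i})}{2i}.$$
* The *local multiplicity* $m_{\mathfrak p}(E)$ is the length of the intersection of $(\mathcal E^2,\lambda)$ with the locus of polarized products. Equivalently, it is the largest $n$ such that $(\mathcal E^2,\lambda)$ is a polarized product over $V_n$. It is $0$ if $\mathfrak p$ is not bad.
* The *intersection number* is $i_p=\sum_{\sigma\in\operatorname{Gal}(H/K)}m_{\mathfrak p}(E^\sigma)$. It is written $e_{\mathcal O,P,p}$ in [LRV].

**Theorem 2.** *Let $\mathfrak p\mid p$ be bad.*

*(a) The local multiplicity is*
$$m_{\mathfrak p}(E)=\begin{cases}\tfrac12\big(v_p(\deg\beta)+1\big)&\text{if $p$ is inert},\\ v_p(\deg\beta)&\text{if $p$ is ramified}.\end{cases}$$

*(b) We have $\nu_{\mathfrak p}(C)=12\,m_{\mathfrak p}(E)$.*

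*(c) The sum $\sum_{\mathfrak p'\mid p}\nu_{\mathfrak p'}(C)$ equals $12\,i_p$ if $p$ is inert or $p=d/4$. Otherwise it equals $6\,i_p$.*

### 3.1. Lifting endomorphisms of one elliptic curve

For $f\in R$ put $Df=\omega f-f\omega$. The next lemma is a form of Gross's theorem on canonical liftings [Gr]. We include a direct proof, which refines Step 2.

**Lemma 3.** *If $Df\neq0$, the $p$-part of $\deg Df$ is $pq^j$ for some $j\ge0$. An endomorphism $f\in R$ lifts to $\mathcal E$ over $V_n$ if and only if $pq^{n-1}\mid\deg Df$.*

*Proof.* **The $p$-part.** The map $D$ is left $\mathcal O$-linear with kernel $\mathcal O$. Localizing at $p$, we can therefore write $R_{(p)}=\mathcal O_{(p)}\oplus\mathcal O_{(p)}f_0$ with $f_0\in R$. The commutator $Df_0$ has zero differential, so $p\mid\deg Df_0$.

If $p^2\mid\deg Df_0$, then $Df_0\in pR$ by supersingularity, so $R/pR$ is commutative. This is false, because $R\otimes\mathbb Z_p=\mathbb Z_{p^2}\oplus\mathbb Z_{p^2}\Pi$ with $\Pi z=\bar z\Pi$ [Vo, Ch. 13]. Hence, for $f=b_0+b_1f_0$ with $b_1\ne 0$, the $p$-part of $\deg Df$ is $pq^{v(b_1)}$.

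**Sufficiency.** Suppose $pq^{n-1}\mid\deg Df$. Then $v(b_1)\ge n-1$, so $f\in\mathcal O+\mathfrak q^{n-1}R$. It is enough to show that if $h$ is an endomorphism over $V_j$, with $j\geq 1$, and $b\in\mathfrak q$, then $bh$ lifts to $V_{j+1}$.

We use Drinfeld's argument (see [Ka, §1.1]). By smoothness, $h$ lifts locally as a morphism of schemes. Two local lifts differ by a section of $\operatorname{Lie}\bar E\otimes(\pi^j)/(\pi^{j+1})$, and $b$ kills such sections. So the composites of the local lifts with $b$ glue. The resulting morphism fixes the origin for the same reason, and is thus an endomorphism lifting $bh$.

**Necessity.** Suppose $f$ lifts to $V_n$. The commutator of $\omega$ with the lift has zero differential. It satisfies $(Df)\omega=\bar\omega(Df)$, because $\omega^2=t\omega-N$. The order of vanishing of an isogeny on the formal group is its inseparable degree. So it suffices to prove the following claim.

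> Let $\varphi\in X^2V_n[[X]]$ be an endomorphism of the formal group of $\mathcal E$ over $V_n$ with $\varphi\circ[\pi]=[\bar\pi]\circ\varphi$. Then $\varphi \bmod \pi$ vanishes to order at least $pq^{n-1}$.

For $n=1$, an endomorphism with zero differential is a power series in $X^p$, and the claim holds.

Let $n\ge2$. Both $\pi$ and $\bar\pi$ have inseparable degree $q$ on $\bar E$. Hence
$$[\pi](X)=\pi Xu_1(X)+X^qw_1(X),\qquad [\bar\pi](X)=\pi Xu_2(X)+X^qw_2(X),$$
where the $u_i$ and $w_i$ are units of $V[[X]]$. The ring $B=V_n[[X]]/(X\cdot[\pi](X))$ is local, and it is free over $V_n$ by Weierstrass preparation. In $B$ we have $X^{q+1}=u\pi X^2$, where $u=-u_1/w_1$.

Let $y=X^2z$ be the image of $\varphi$ in $B$. Then $y^q=\pi y\,u\,(Xz)^{q-1}$. The series $\varphi([\pi](X))$ is divisible by $[\pi](X)^2$, so it vanishes in $B$. Therefore
$$0=[\bar\pi](y)=\pi y\,\big(u_2(y)+u\,(Xz)^{q-1}w_2(y)\big).$$
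The last factor is a unit. So $\pi y=0$, and freeness gives $y\in\pi^{n-1}B$.

Over $V_{n-1}$, the series $\varphi$ is thus divisible by $X\cdot[\pi](X)$. In particular it kills the kernel of the isogeny $[\pi]$, so $\varphi=\psi\circ[\pi]$ for an endomorphism $\psi$ over $V_{n-1}$. Since $[\pi](X)$ is not a zero divisor, the extra factor $X$ forces $\psi'(0)=0$. Cancelling $[\pi]$ on the right gives $\psi\circ[\pi]=[\bar\pi]\circ\psi$. By induction $\psi\bmod\pi$ vanishes to order at least $pq^{n-2}$, and the claim follows. ∎

### 3.2. Proof of Theorem 2(a)

The factors $E_1,E_2$ are determined by the components of the theta divisor. A lift of $e$ to $V_n$ is again a symmetric idempotent, because reduction is injective on endomorphisms. So $m_{\mathfrak p}(E)$ is the largest $n$ such that $e$ lifts to $V_n$.

A homomorphism of supersingular elliptic curves has degree divisible by $p^r$ exactly when it kills the kernel of the $p^r$-power Frobenius. Whether $\omega e-e\omega$ kills the Frobenius kernel of the surface can be tested entry by entry, in either product decomposition. On $\bar E^2$, where $e=(e_{ij})\in M_2(R)$, its entries are the $De_{ij}$. On $E_1\times E_2$ they are given by (2). Therefore
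$$v_p(\deg\beta)=\min_{i,j}v_p(\deg De_{ij}). \tag{3}$$
Now $e$ lifts if and only if all the $e_{ij}$ lift. By Lemma 3 and (3), the $p$-part of $\deg\beta$ is exactly $pq^{m-1}$, where $m=m_{\mathfrak p}(E)$. This is (a). ∎

### 3.3. Proof of Theorem 2(b)

This part does not use complex multiplication.

Since $V$ is strictly henselian, $\lambda$ has a theta divisor $\Theta\subset\mathcal E^2$, flat over $V$. Its geometric generic fibre is $C$. Its special fibre is a translate of $(E_1\times0)\cup(0\times E_2)$. So $\Theta$ is the stable model of $C$, up to a twist that does not affect $\nu_{\mathfrak p}$. Its node has a formal equation $xy=\pi^\mu$, where $\mu$ is called the thickness.

**The thickness equals $m_{\mathfrak p}(E)$.** Suppose the surface is a polarized product over $V_n$. A principal polarization determines its theta divisor up to translation, so $\Theta_{V_n}$ is a translate of the union of the two axes. Its non-smooth locus, defined by the first Fitting ideal of $\Omega^1$, is then $\operatorname{Spec}V_n$. By the local equation this locus is $\operatorname{Spec}V/(\pi^n,\pi^\mu)$. Hence $n\le\mu$.

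Conversely, let $n\le\mu$. The node of $\Theta_{V_n}$ has equation $xy=0$. Separating its branches writes $\Theta_{V_n}$ as two smooth genus one curves $\mathcal E_1,\mathcal E_2$ meeting along a section. Translate that section to the origin. The inclusions of the $\mathcal E_i$ become homomorphisms. Their sum $\mathcal E_1\times\mathcal E_2\to\mathcal E^2_{V_n}$ is an isomorphism, because it is one modulo $\pi$. The projector onto $\mathcal E_1$ lifts $e$. This proves $\mu=m_{\mathfrak p}(E)$.

**The discriminant has normalized valuation $12\mu$.** We use Liu's description of stable genus 2 curves [Li, Théorème 1 and Proposition 2]. Put
$$I_4=J_2^2-24J_4,\qquad I_{12}=-8J_4^3+9J_2J_4J_6-27J_6^2-J_2^2J_8 .$$
Let $\varepsilon=1,3,4$ according as $p\ge5$, $p=3$, $p=2$. Liu proves that if the stable reduction is two elliptic curves joined at a node of thickness $\mu$, then
$$v(I_4^\varepsilon J_{2\varepsilon}^{-2})>0,\qquad v(I_{12}^\varepsilon J_{2\varepsilon}^{-6})>0,\qquad v(J_{10}^\varepsilon J_{2\varepsilon}^{-5})=12\varepsilon\mu .$$

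Rescale the $J_{2i}$ with their weights, over an extension if necessary, so that all are integral and one is a unit. Then $I_4$, $I_{12}$ and $J_{10}$ reduce to zero. Together with the relation $4J_8=J_2J_6-J_4^2$, this gives the following in the residue field.

* If $p\ge5$, then $J_2=0$ would force $J_4=J_6=J_8=0$.
* If $p=3$, then $J_2=J_4=J_8=0$.
* If $p=2$, then $J_2=J_4=J_6=0$.

In each case $J_{2\varepsilon}$ must be a unit. So $\nu_{\mathfrak p}(C)=v(J_{10})=12\mu$. ∎

### 3.4. Proof of Theorem 2(c)

The group $\operatorname{Gal}(H/K)$ fixes $P$, so $m_{\mathfrak p}(E^\sigma)=m_{\sigma^{-1}\mathfrak p}(E)$. It permutes the primes above $p$ transitively. By class field theory, each stabilizer has order $\kappa$, the order of $\mathfrak q$ in the class group. So (b) gives
$$12\,i_p=\kappa\sum_{\mathfrak p'\mid p}\nu_{\mathfrak p'}(C).$$
Primes that are not bad contribute zero to both sides, by Igusa's criterion for good reduction [Li, Théorème 1].

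If $p$ is inert, then $\mathfrak q=(p)$ and $\kappa=1$. If $p=d/4$, then $\mathfrak q=(\sqrt{-p})$ and $\kappa=1$. Otherwise $p$ is ramified, and $p<d/4$ by Theorem 1. Elements of $\mathcal O\setminus\mathbb Z$ have norm at least $d/4$, so $\mathfrak q$ is not principal. Since $\mathfrak q^2=(p)$, we get $\kappa=2$. ∎

### 3.5. The sum over quaternion embeddings

Theorem 5.6 of [LRV] rewrites $i_p$ without reference to curves. We recover it as follows.

Let $R$ be any maximal order in the quaternion algebra ramified at $p$ and $\infty$, and let $\iota:\mathcal O\to R$ be an embedding. Suppose there is an idempotent $e\ne0,1$ in $M_2(R)$ with $\bar e^{\,T}\iota(P)=\iota(P)e$. As in §3.2, it is unique up to $e\mapsto1-e$. (The vector $\ell_0$ of [LRV] is $2e-1$.) Define $m(\iota)$ by
$$pq^{m(\iota)-1}=\text{the $p$-part of }\ \gcd_{i,j}\ \operatorname{nrd}\big(\iota(\omega)e_{ij}-e_{ij}\iota(\omega)\big).$$
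If there is no such $e$, put $m(\iota)=0$. Put $w_R=1$ if the two-sided prime of $R$ above $p$ is principal, and $w_R=2$ otherwise.

**Corollary 4.** *Let $S=\sum_R\sum_\iota w_R\,m(\iota)$, where $R$ runs over conjugacy classes of maximal orders and $\iota$ over embeddings modulo conjugation by $R^\times$. Then $i_p=S/2$ if $p$ is inert, and $i_p=S$ if $p$ is ramified.*

*Proof.* Exactly $w_R$ supersingular curves over $k$ have endomorphism ring isomorphic to $R$ [Vo, Lemma 42.4.1]. So $S$ is the sum of $m(\iota)$ over all isomorphism classes of supersingular curves with an action $\iota$ of $\mathcal O$.

Call such a pair *normalized* if $\mathcal O$ acts on the tangent space through $\mathcal O\subset V\to k$. By Deuring's lifting theorem, in the form [GZ, Prop. 2.7], every normalized pair lifts uniquely to a curve over $V$ on whose tangent space $\mathcal O$ acts through $\mathcal O\subset V$. So reduction is a bijection from the conjugates $E^\sigma$ to the normalized pairs. By §3.2, these pairs contribute $i_p$ to $S$.

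If $p$ is ramified, there is only one homomorphism $\mathcal O\to k$, so every pair is normalized. If $p$ is inert, the Frobenius twist exchanges the normalized pairs with the others and preserves $m(\iota)$. ∎

**Remark.** By (1) and §3.2, the multiplicity $m$ at a bad prime satisfies $pq^{m-1}\le d/4$. For $d=163$ the exponents in the discriminant are therefore at most $36$ at $2$, at most $24$ at $3$, and at most $12$ elsewhere. All three values occur in Table 1 of [LRV]. The entry $31^{24}$ in that table appears to be a misprint for $31^{12}$. The method of [LRV] excludes it too, since the determinant used there is at most $4d<31^2$.

## 4. Every dimension and every order

**Theorem 5.** *Let $(A,\lambda)$ be an indecomposable principally polarized abelian variety over $\overline{\mathbb Q}$, isogenous to $E^g$ for a CM elliptic curve $E$. Let $-d$ be the discriminant of the centre $\mathcal O=\mathbb Z[\omega]$ of $\operatorname{End}A$, which need not be a maximal order. If the reduction of $(A,\lambda)$ at a place above $p$ is a nontrivial polarized product $A_1\times A_2$, then $p\le d/4$.*

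*Proof.* If $p$ divides the conductor of $\mathcal O$, then $d\ge3p^2>4p$. Assume it does not.

The Rosati involution is positive and preserves the centre, so $\omega^\dagger=\bar\omega$. Also $\omega$ acts as a scalar on the tangent space of $A$, hence on that of its reduction $\bar A$. Define $a$, $e$ and $\beta:A_1\to A_2$ as in §2. Steps 1 and 2 show that $\beta$ and $\beta^\dagger$ have zero differential, and that
$$(2a-t)^\dagger(2a-t)+4\beta^\dagger\beta=d\quad\text{in }\operatorname{End}A_1 . \tag{4}$$

Suppose $\beta=0$. Then $e$ centralizes $K=\mathcal O\otimes\mathbb Q$, so it lies in $M_g(K)=\operatorname{End}(A)\otimes\mathbb Q$. The order $\operatorname{End}\bar A\cap M_g(K)$ contains $\operatorname{End}A$, and we check that they are equal. They agree at each $\ell\ne p$, because reduction identifies the $\ell$-adic Tate modules. They agree at $p$, because
$$\operatorname{End}A\otimes\mathbb Z_p=\operatorname{End}_{\mathcal O\otimes\mathbb Z_p}(T_pA)\cong M_g(\mathcal O\otimes\mathbb Z_p)$$
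is a maximal order. So $e$ lifts and decomposes $(A,\lambda)$, a contradiction. Hence $\beta\ne0$.

By (4) and positivity of the Rosati involution, $y=\beta^\dagger\beta$ is nonzero and semisimple, with eigenvalues in $[0,d/4]$. Let $Y=y(A_1)$, of dimension $r>0$. Then $y$ restricts to an isogeny of $Y$ of degree at most $(d/4)^{2r}$.

Both $\beta$ and $\beta^\dagger$ factor through Frobenius. So $y$ kills the kernel of the $p^2$-power Frobenius of $Y$, which has order $p^{2r}$. Therefore $p^{2r}\le(d/4)^{2r}$. ∎

If such an $A$ is the Jacobian of a curve of genus $g\ge2$, the stable reduction of the curve is of compact type. When that reduction is singular, its Jacobian is a nontrivial polarized product. So **the curve has potentially good reduction at every prime $p>d/4$**. For example, the Klein quartic has $d=7$, and we recover the known fact that it has potentially good reduction everywhere.

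## References

[BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron Models*, Springer, 1990.

[GL] E. Goren, K. Lauter, Class invariants for quartic CM fields, *Ann. Inst. Fourier* 57 (2007), 457–480.

[Gr] B. Gross, On canonical and quasi-canonical liftings, *Invent. Math.* 84 (1986), 321–326.

[GK] B. Gross, K. Keating, On the intersection of modular correspondences, *Invent. Math.* 112 (1993), 225–245.

[GZ] B. Gross, D. Zagier, On singular moduli, *J. reine angew. Math.* 355 (1985), 191–220.

[Ka] N. Katz, Serre–Tate local moduli, in *Surfaces algébriques*, Lecture Notes in Math. 868, Springer, 1981.

[KLL] P. Kılıçer, K. Lauter, E. Lorenzo García, R. Newton, E. Ozman, M. Streng, A bound on the primes of bad reduction for CM curves of genus 3, arXiv:1609.05826.

[KR] S. Kudla, M. Rapoport, Cycles on Siegel threefolds and derivatives of Eisenstein series, *Ann. Sci. École Norm. Sup.* 33 (2000), 695–756.

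[La] S. Lang, *Elliptic Functions*, 2nd ed., Springer, 1987.

[Li] Q. Liu, Courbes stables de genre 2 et leur schéma de modules, *Math. Ann.* 295 (1993), 201–222.

[LRV] E. Lorenzo García, C. Ritzenthaler, F. Rodríguez Villegas, An arithmetic intersection for squares of elliptic curves with complex multiplication, arXiv:2412.08738.

[Ru] K. Rubin, Elliptic curves with complex multiplication and the conjecture of Birch and Swinnerton-Dyer, in *Arithmetic Theory of Elliptic Curves*, Lecture Notes in Math. 1716, Springer, 1999.

[Vo] J. Voight, *Quaternion Algebras*, Springer, 2021.
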